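# Total Regulators from Mixed Unavoidable Sets via Descent on Periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1985, Bucher, Ehrenfeucht, and Haussler showed that a non-erasing context-free derivation relation is a well-quasi-order if and only if the words $aw$ with $a \Rightarrow^* aw$ and $w\neq\varepsilon$ form an unavoidable set. The same holds for the words $wa$ with $a \Rightarrow^* wa$. They left open whether unavoidability of the union of these two sets is enough. We prove that it is, by an elementary argument that gives an explicit bound. As a consequence, the generalization of Higman's lemma by Ehrenfeucht, Haussler, and Rozenberg extends to all insertion systems whose rules have at most one letter of context. We also show that it does not extend to two letters.

## 1 Introduction

Well-quasi-orders allow us to prove that a language is regular without building an automaton for it. In this paper, we weaken the known conditions under which context-free rules generate a well-quasi-order on words, and apply the result to insertion systems.

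**Total Regulators.** A rewriting system is a *total regulator* if, for every language $L$, the words derivable from $L$ form a regular language. By Higman's lemma [5], the system that may insert any letter anywhere is a total regulator. Ehrenfeucht, Haussler, and Rozenberg [4] generalized this: inserting words from a finite set $W\subseteq\Sigma^+$ generates a well-quasi-order exactly when $W$ is *unavoidable*, that is, when every sufficiently long word has a factor in $W$.

Bucher, Ehrenfeucht, and Haussler [2] then treated arbitrary non-erasing context-free rules. Their characterization concerns letters that reproduce themselves at the end of a derived word:
$$a\Rightarrow^* aw \quad(\textit{left}),\qquad a\Rightarrow^* wa\quad(\textit{right}),\qquad a\Rightarrow^* awa\quad(\textit{dual}).$$
For each of these three types, the system is a total regulator if and only if the derived words of that type, of length at least two, are unavoidable.

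**The Mixed Problem.** It was left open in [2] whether left and right words may be used together. For example, consider the rules
$$\mathtt a\to \mathtt{aa}\mid\mathtt{ab}\mid\mathtt{ba},\qquad \mathtt b\to \mathtt{bb}\mid\mathtt{bc}\mid\mathtt{cb},\qquad \mathtt c\to \mathtt{cc}\mid\mathtt{ca}\mid\mathtt{ac}. \tag{1}$$
Every word of length two is a right-hand side. However, $(\mathtt{acb})^n$ avoids the right-hand sides of left type, and $(\mathtt{abc})^n$ avoids those of right type. Thus, neither group of rules is a total regulator by itself.

We answer the question positively for every alphabet and every such system: if the left and right words together are unavoidable, then so are the dual words (Theorem 4.5).

**Related Work.** The closest earlier results are those of [2] and [4]; see Pin [8] for a survey. D'Alessandro and Varricchio [3] studied the insertion order of [4] on the words derivable from the empty word. Other work concerns the derivation relations induced by finite ordered semigroups. Kunc [7] characterized the well-quasi-orders among these when the semigroup is ordered by equality. Klíma and Kolegar [6] proved decidability for all finite ordered semigroups, and showed that in their setting it suffices to test periodic words for dual factors.

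From [2], our proofs use only Theorem 2.2 below and its version for semigroups, for which we follow the account in [6]. The attribution of the mixed problem to [2] is from memory.

**Issues with Standard Techniques.** As (1) shows, a union of two avoidable sets can be unavoidable, so we cannot treat the two sides separately. Nor can we pass to periodic words by finding a cycle in an automaton, as in [6], since the set of dual words is not known in advance to be regular. Instead, we use the rules themselves to turn a long word without dual factors into a periodic one, and then to shorten its period.

**Structure of the Paper.** Section 2 fixes notation, and Section 3 introduces the reductions that we use. Section 4 proves the main theorem from two lemmas, the *Power Extraction Lemma* and the *Period Descent Lemma*. In Section 5, we apply the theorem to insertion systems and ordered semigroups, and show its limits. All proofs that are sketched or omitted in the main text are given in full in the appendix.

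## 2 Preliminaries

Let $\Sigma$ be a finite, non-empty alphabet, and let $\varepsilon$ be the empty word. If $z=pus$, then $u$ is a *factor* of $z$. The words $xy$ and $yx$ are *conjugates*. If $t$ is a conjugate of $u$, then $t^m$ is a factor of $u^{m+1}$ for all $m\ge 0$.

For $L\subseteq\Sigma^*$, a word is *$L$-free* if none of its factors belongs to $L$. We call $L$ *unavoidable* if only finitely many words are $L$-free. By König's lemma, this holds if and only if every infinite word has a factor in $L$.

A quasi-order $\le$ on $\Sigma^*$ is a *well-quasi-order* (wqo) if every infinite sequence $z_1,z_2,\dots$ has indices $i<j$ with $z_i\le z_j$. Any quasi-order that contains a wqo is a wqo.

**Schemes.** A set $P$ of rules $x\to y$ defines the steps $pxs\Rightarrow_P pys$ for $p,s\in\Sigma^*$. Their reflexive and transitive closure is $\Rightarrow_P^*$, and we omit $P$ when it is clear. We call $P$ a *scheme* if every rule has the form $a\to w$ with $a\in\Sigma$ and $w\in\Sigma^+$. There is no distinction between terminals and nonterminals. Finite schemes are the non-erasing OS schemes of [2], but we also allow infinite ones.

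**Definition 2.1.** For a scheme $P$, let
$$\begin{aligned}
\mathsf{Left}&:=\{aw \mid a\in\Sigma,\ w\in\Sigma^+,\ a\Rightarrow^* aw\},\\
\mathsf{Right}&:=\{wa \mid a\in\Sigma,\ w\in\Sigma^+,\ a\Rightarrow^* wa\},\\
\mathsf{Dual}&:=\{awa \mid a\in\Sigma,\ w\in\Sigma^*,\ a\Rightarrow^* awa\},\\
\mathsf{Mixed}&:=\mathsf{Left}\cup\mathsf{Right}.
\end{aligned}$$

Thus, $\mathsf{Dual}$ consists of exactly those words of $\mathsf{Mixed}$ whose first and last letters agree. We rely on the following two results.

**Theorem 2.2 (Bucher, Ehrenfeucht, and Haussler [2]).** *For a finite scheme $P$, the following are equivalent:*

1. *$P$ is a total regulator,*
2. *$\Rightarrow_P^*$ is a wqo on $\Sigma^*$,*
3. *$\mathsf{Dual}$ is unavoidable.*

**Theorem 2.3 (Ehrenfeucht, Haussler, and Rozenberg [4]).** *Let $\le$ be a wqo on $\Sigma^*$ such that $x\le y$ implies $pxs\le pys$ for all $p,s\in\Sigma^*$. Then every language that is upward closed under $\le$ is regular.*

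## 3 Anchored Reductions

In this section, we fix a scheme and undo its left and right derivations.

**Definition 3.1.** For $x,y\in\Sigma^*$ and $w\in\Sigma^+$, we write $xwy\rhd xy$ if there is a letter $a$, called the *anchor*, such that

- $x$ ends with $a$ and $a\Rightarrow^* aw$, or
- $y$ begins with $a$ and $a\Rightarrow^* wa$.

We say that $z$ *reduces to* $z'$, written $z\rhd^* z'$, if $z'$ is obtained from $z$ by zero or more such steps.

We note two immediate properties. First, $z_1\rhd^* z_1'$ and $z_2\rhd^* z_2'$ imply $z_1z_2\rhd^* z_1'z_2'$. Second, a step applies to every word that has a factor in $\mathsf{Mixed}$, and it shortens the word while keeping the anchor. Hence, every non-empty word reduces to a non-empty $\mathsf{Mixed}$-free word. The result need not be unique.

**Example 3.2.** For the scheme (1), we have $\mathtt{abc}\rhd\mathtt{ab}\rhd\mathtt a$, and also $\mathtt{abc}\rhd\mathtt{ac}\rhd\mathtt c$.

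Deleting a word creates new factors. However, a factor that crosses the place of the deletion contains the anchor, and so the deleted word can be derived again inside that factor. This gives the following.

**Lemma 3.3.** *If $z$ is $\mathsf{Dual}$-free and $z\rhd^* z'$, then $z'$ is $\mathsf{Dual}$-free.*

## 4 From Mixed Words to Dual Words

Throughout this section, $P$ is a scheme, finite or infinite. Up to and including Theorem 4.5, we assume that $\mathsf{Mixed}$ is unavoidable, and we use the following notation:

- $K\ge 2$ is a number such that every word of length $K$ has a factor in $\mathsf{Mixed}$,
- $\mathsf{Irr}$ is the set of non-empty $\mathsf{Mixed}$-free words, and $c:=|\mathsf{Irr}|$.

Every word in $\mathsf{Irr}$ has length at most $K-1$.

### 4.1 The Power Extraction Lemma

A long word need not contain any large power. We show that it does once we allow reductions.

**Lemma 4.1 (Power Extraction Lemma).** *Let $n\ge1$. Every word of length at least $n^c$ has a factor that reduces to $u^m$ for some $u\in\mathsf{Irr}$ and some $m\ge n$.*

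*Proof Sketch.* At each position, and for each $u\in\mathsf{Irr}$, we record the largest power of $u$ to which a factor ending at that position reduces. The factor between any two positions reduces to some $u\in\mathsf{Irr}$, and so their records differ in the entry for $u$. Hence, the entries cannot all stay below $n$. $\square$

This way of labelling positions is borrowed from Seidenberg's proof of the Erdős–Szekeres theorem [9].

### 4.2 The Period Descent Lemma

Next, we consider periodic words. Here, we can carry out the same deletion at regular intervals, which leaves the word periodic.

**Lemma 4.2 (Period Descent Lemma).** *Let $u\in\Sigma^+$ and $n\ge 1$. If $u^{(K+1)n}$ is $\mathsf{Dual}$-free, then there is a word $v$ with $0<|v|<|u|$ such that $v^n$ is $\mathsf{Dual}$-free.*

*Proof Sketch.* The word $u^K$ has a factor $aw\in\mathsf{Left}$ or $wa\in\mathsf{Right}$. If $|u|$ divides $|w|$, then this factor is in $\mathsf{Dual}$. Otherwise, we round $|w|$ up to the next multiple of $|u|$ and cut the periodic word into equal blocks of that length. Deleting $w$ from every block leaves a period shorter than $|u|$. $\square$

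**Example 4.3.** Consider the scheme (1) and $u=\mathtt{abc}$. Passing to a conjugate, we obtain
$$(\mathtt{cab})^n\rhd^*(\mathtt{ca})^n\rhd^*\mathtt c^n .$$
For $n\ge2$, the last word has the dual factor $\mathtt{cc}$. Tracing it back gives $\mathtt c\Rightarrow\mathtt{cc}\Rightarrow\mathtt{cac}\Rightarrow\mathtt{cabc}$, and so $\mathtt{cabc}$ is a dual factor of $u^2$.

As the period cannot decrease forever, we obtain the following.

**Proposition 4.4.** *For every $u\in\Sigma^+$, the word $u^{(K+1)^{|u|}}$ has a factor in $\mathsf{Dual}$.*

*Proof.* Let $u$ be a shortest counterexample, and let $n:=(K+1)^{|u|-1}$. Lemma 4.2 gives a word $v$ with $0<|v|<|u|$ such that $v^n$ is $\mathsf{Dual}$-free. Since $n\ge (K+1)^{|v|}$, the word $v$ is a shorter counterexample. $\square$

### 4.3 The Mixed Theorem

We now combine the two lemmas.

**Theorem 4.5 (Mixed Theorem).** *If $\mathsf{Mixed}$ is unavoidable, then $\mathsf{Dual}$ is unavoidable. More precisely, every word of length $N:=(K+1)^{(K-1)c}$ has a factor in $\mathsf{Dual}$.*

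*Proof.* Let $n:=(K+1)^{K-1}$, and assume that $z$ is a $\mathsf{Dual}$-free word of length $N=n^c$. By Lemma 4.1, some factor of $z$ reduces to $u^m$, where $u\in\mathsf{Irr}$ and $m\ge n$. This factor is $\mathsf{Dual}$-free, and hence so is $u^m$ by Lemma 3.3. But $|u|\le K-1$, and therefore $m\ge(K+1)^{|u|}$. This contradicts Proposition 4.4. $\square$

This settles the mixed problem.

**Theorem 4.6.** *For a finite scheme $P$, the following are equivalent:*

1. *$P$ is a total regulator,*
2. *$\Rightarrow_P^*$ is a wqo on $\Sigma^*$,*
3. *$\mathsf{Mixed}$ is unavoidable.*

*The third condition implies the first two for infinite schemes as well.*

*Proof.* As $\mathsf{Dual}\subseteq\mathsf{Mixed}$, Theorem 4.5 shows that one of these sets is unavoidable if and only if the other is. For finite $P$, the claim now follows from Theorem 2.2.

Let $P$ be arbitrary, and let $\mathsf{Mixed}$ be unavoidable. Let $P'$ consist of the rules $a\to awa$ for all $awa\in\mathsf{Dual}$ of length at most $N$. Then $P'$ is finite, and its dual words are unavoidable by Theorem 4.5. By Theorem 2.2, $\Rightarrow_{P'}^*$ is a wqo. It is contained in $\Rightarrow_P^*$, which is therefore a wqo. By Theorem 2.3, $P$ is a total regulator. $\square$

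For $K=2$, we have $\mathsf{Irr}=\Sigma$ and $N=3^{|\Sigma|}$. The next example shows that an exponential bound is necessary in this case.

**Example 4.7.** Let $\Sigma=\{1,\dots,k\}$, and take the rules $\max(a,b)\to ab$ for all $a,b\in\Sigma$. Then we can choose $K=2$. A word derived from $a$ contains no letter larger than $a$. Now consider the Zimin words $Z_1:=1$ and $Z_{i+1}:=Z_i\,(i+1)\,Z_i$. Any two occurrences of the same letter in $Z_k$ have a larger letter between them. Hence, $Z_k$ is a $\mathsf{Dual}$-free word of length $2^k-1$.

## 5 Insertion Systems

In general, $\mathsf{Mixed}$ is defined through derivations of unbounded length. For rules that only insert words, Theorem 4.6 gives a criterion that can be read off the rules.

**Definition 5.1.** An *insertion system* is a finite set $I$ of rules $\ell r\to\ell wr$, where $\ell,r\in\Sigma^*$ and $w\in\Sigma^+$. The *context length* of such a rule is $|\ell r|$. We write $\mathsf{RHS}(I)$ for the set of right-hand sides.

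The theorem of [4] covers context length zero. The results of [2] cover context length one if the context is on the same side in all rules. We can now let each rule choose its own side.

**Theorem 5.2.** *Let $I$ be an insertion system in which every rule has context length at most one. The following are equivalent, and can be decided in polynomial time:*

1. *$\mathsf{RHS}(I)$ is unavoidable,*
2. *$\Rightarrow_I^*$ is a wqo on $\Sigma^*$,*
3. *$I$ is a total regulator.*

**Example 5.3.** Let $f\colon\Sigma\times\Sigma\to\Sigma$ be any function with $f(a,b)\in\{a,b\}$ for all $a,b$. By Theorem 5.2, the rules $f(a,b)\to ab$ generate a wqo. The scheme (1) is the case where $f$ picks the winner in rock-paper-scissors.

One might hope to allow longer contexts, or to let a letter reproduce itself in the middle of a word. Neither is possible.

**Proposition 5.4.** *Over $\Sigma=\{\mathtt a,\mathtt b,\mathtt c\}$, each of the following classes contains a finite system whose right-hand sides are unavoidable, but whose derivation relation is not a wqo:*

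1. *insertion systems with $|\ell|\le1$ and $|r|\le 1$ in every rule,*
2. *insertion systems with $|\ell|\le 2$ and $r=\varepsilon$ in every rule,*
3. *schemes in which every rule has the form $a\to xay$ with $xy\neq\varepsilon$.*

Reversing the rules for the second class covers right contexts of length two. We include the third class for completeness and make no claim of priority for it.

**Ordered Semigroups.** Let $\sigma\colon\Sigma^+\to S$ be a morphism onto a finite ordered semigroup. The quasi-order $\le_\sigma$ studied in [2, 6, 7] is the derivation relation of the scheme $\{a\to w\mid\sigma(a)\le\sigma(w)\}$. As the order of $S$ is compatible with multiplication, $a\le_\sigma w$ holds if and only if $\sigma(a)\le\sigma(w)$. If $\le_\sigma$ is a wqo, then the dual words of this scheme are unavoidable ([2], restated in Section 2 of [6]). Together with Theorem 4.6, this yields the following.

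**Corollary 5.5.** *The quasi-order $\le_\sigma$ is a wqo if and only if every sufficiently long word has a factor $z$ with $|z|\ge2$ whose first or last letter $a$ satisfies $\sigma(a)\le\sigma(z)$.*

For example, $\le_\sigma$ is a wqo whenever all $s,t\in S$ satisfy $s\le st$ or $t\le st$.

## 6 Conclusions

In Section 3, we saw that undoing left and right derivations never creates a dual factor in a word that has none. In Section 4, we used this to prove the Mixed Theorem. In Section 5, we derived a test for insertion systems with one letter of context, and showed that this restriction on contexts is sharp.

Our bound is probably not optimal. Since $c$ can be exponential in $K$, the number $N$ can be doubly exponential in $K$, whereas Example 4.7 only rules out a subexponential dependence on the alphabet. Furthermore, for arbitrary finite schemes, $\mathsf{Mixed}$ is given as a context-free language, and so Theorem 4.6 is not by itself a decision procedure. Finally, it would be interesting to know whether Theorem 5.2 has a counterpart for trees, in the way that Kruskal's theorem extends Higman's lemma.

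## A Appendix for Section 3

### A.1 Proof of Lemma 3.3

It suffices to consider one step $z=xwy\rhd xy$. Assume that $xy$ has a factor $d\in\mathsf{Dual}$, and let $b$ be the first and last letter of $d$. We show that $z$ has a factor in $\mathsf{Dual}$.

If $d$ is a factor of $x$ or of $y$, then it is a factor of $z$. Otherwise, $d=x'y'$, where $x'$ is a non-empty suffix of $x$ and $y'$ is a non-empty prefix of $y$. The anchor is the last letter of $x'$ or the first letter of $y'$. In both cases, $x'y'\Rightarrow^* x'wy'$. Therefore,
$$b\Rightarrow^* x'y'\Rightarrow^* x'wy'.$$
Since $x'$ and $y'$ are non-empty, $x'wy'$ begins and ends with $b$. It thus belongs to $\mathsf{Dual}$, and it is a factor of $z$. $\square$

## B Appendix for Section 4

### B.1 Proof of Lemma 4.1

Let $z=a_1\cdots a_M$, where $a_i\in\Sigma$ and $M\ge n^c$. For $0\le i\le M$ and $u\in\mathsf{Irr}$, let $f_u(i)$ be the largest $m\ge0$ such that some suffix of $a_1\cdots a_i$ reduces to $u^m$. This number exists: the empty suffix gives $m=0$, and every such $m$ is at most $i$.

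Let $0\le i<j\le M$. The word $a_{i+1}\cdots a_j$ is non-empty, so it reduces to some $u\in\mathsf{Irr}$. Choose a suffix $s$ of $a_1\cdots a_i$ with $s\rhd^* u^{f_u(i)}$. Then
$$s\,a_{i+1}\cdots a_j\ \rhd^*\ u^{f_u(i)+1},$$
and hence $f_u(j)>f_u(i)$.

It follows that the $M+1$ vectors $(f_u(i))_{u\in\mathsf{Irr}}$ are pairwise distinct. Only $n^c$ vectors have all their entries in $\{0,\dots,n-1\}$. As $M+1>n^c$, there are $i$ and $u$ with $f_u(i)\ge n$. $\square$

### B.2 Proof of Lemma 4.2

The prefix of length $K$ of $u^K$ has a factor $e\in\mathsf{Mixed}$, and so $2\le|e|\le K$. Write
$$|e|-1=q|u|+r,\qquad 0\le r<|u|.$$
Then $q+1\le K$ and $|e|\le(q+1)|u|$.

If $r=0$, the distance between the first and the last letter of $e$ is a multiple of $|u|$. These letters then agree, and so $e\in\mathsf{Dual}$. This is impossible, as $e$ is a factor of $u^{(K+1)n}$. Hence $r>0$. We distinguish two cases.

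*Case 1: $e=wa$ and $a\Rightarrow^* wa$.* Since $e$ is a factor of a power of $u$ and $|e|\le(q+1)|u|$, there is a conjugate $t$ of $u$ such that $e$ is a prefix of $t^{q+1}$. Thus $t^{q+1}=wv$, where $v$ begins with $a$.

*Case 2: $e=aw$ and $a\Rightarrow^* aw$.* For the same reason, there is a conjugate $t$ of $u$ such that $e$ is a suffix of $t^{q+1}$. Thus $t^{q+1}=vw$, where $v$ ends with $a$.

In both cases, $t^{q+1}\rhd v$ and $|v|=(q+1)|u|-|w|=|u|-r$. In particular, $0<|v|<|u|$. Applying this step in each of $n$ consecutive blocks gives
$$t^{(q+1)n}\rhd^* v^n.$$
The word $t^{(q+1)n}$ is a factor of $u^{(q+1)n+1}$, and $(q+1)n+1\le(K+1)n$. It is therefore $\mathsf{Dual}$-free. By Lemma 3.3, so is $v^n$. $\square$

## C Appendix for Section 5

### C.1 Proof of Theorem 5.2

*(1) implies (2).* We form a scheme $P$ by keeping all rules of $I$ with context length one, and replacing each rule $\varepsilon\to w$ with the rules $a\to aw$ for all $a\in\Sigma$. Every right-hand side of $P$ belongs to the set $\mathsf{Mixed}$ of $P$.

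Assume that every word of length $k$ has a factor in $\mathsf{RHS}(I)$. A word of length $k+1$ then has such a factor that is preceded by a letter, and so it contains a right-hand side of $P$. By Theorem 4.6, $\Rightarrow_P^*$ is a wqo. It is contained in $\Rightarrow_I^*$, which is therefore a wqo as well.

*(2) implies (3).* This follows from Theorem 2.3.

*(3) implies (1).* Assume that the set $F$ of $\mathsf{RHS}(I)$-free words is infinite. No word of $F$ is the result of a derivation step. Hence, for each $L\subseteq F$, the words of $F$ that are derivable from $L$ are exactly those of $L$. Distinct subsets of $F$ thus derive distinct languages. There are uncountably many such subsets, so not all of these languages are regular.

*Complexity.* From the string matching automaton of [1], we obtain in polynomial time a deterministic finite automaton for the $\mathsf{RHS}(I)$-free words. Condition (1) states that its language is finite, which is tested by searching for a cycle among the states that lie on accepting paths. $\square$

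### C.2 Proof of Proposition 5.4

Each of our three systems contains the rules $\mathtt a\to\mathtt{aa}$, $\mathtt b\to\mathtt{bb}$, and $\mathtt c\to\mathtt{cc}$. The table lists the remaining rules, together with a word $s$ that we call the *short block*.

| System | Remaining rules | $s$ |
|---|---|---|
| 1 | $\mathtt b\to\mathtt{ba}$, $\ \mathtt c\to\mathtt{cb}$, $\ \mathtt{ac}\to\mathtt{abc}$, $\ \mathtt{ac}\to\mathtt{acac}$ | $\mathtt{ac}$ |
| 2 | $\mathtt a\to\mathtt{ac}$, $\ \mathtt c\to\mathtt{cb}$, $\ \mathtt{ab}\to\mathtt{abc}$, $\ \mathtt{ba}\to\mathtt{baba}$ | $\mathtt{ab}$ |
| 3 | $\mathtt a\to\mathtt{aba}$, $\ \mathtt a\to\mathtt{aca}$, $\ \mathtt a\to\mathtt{acba}$, $\ \mathtt c\to\mathtt{cbc}$, $\ \mathtt b\to\mathtt{abc}$ | $\mathtt b$ |

System $i$ belongs to the $i$-th class. In System 1, we read $\mathtt{ac}\to\mathtt{acac}$ as inserting $\mathtt{ca}$ between $\mathtt a$ and $\mathtt c$.

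*The right-hand sides are unavoidable.* Assume that an infinite word avoids them.

1. In System 1, the factor $\mathtt{ab}$ cannot be continued. Thus, every $\mathtt a$ and every $\mathtt b$ is followed by $\mathtt c$, and every $\mathtt c$ is followed by $\mathtt a$. Hence $\mathtt{acac}$ occurs.
2. In System 2, every $\mathtt b$ is followed by $\mathtt a$ or $\mathtt c$, and every $\mathtt c$ by $\mathtt a$, so $\mathtt a$ occurs. Every $\mathtt a$ is followed by $\mathtt b$, and every $\mathtt{ab}$ by $\mathtt a$. Hence $\mathtt{baba}$ occurs.
3. In System 3, neither $\mathtt{ab}$ nor $\mathtt{acb}$ can be continued, and $\mathtt{ac}$ can only be continued by $\mathtt b$. So $\mathtt a$ does not occur. The word then alternates between $\mathtt b$ and $\mathtt c$, and $\mathtt{cbc}$ occurs.

In each case, we have a contradiction.

*The derivation relation is not a wqo.* Let $X:=\{\mathtt{abc},s\}^*$ and $Y:=XsX\subseteq X$. We claim that $z'\Rightarrow z$ and $z\in X$ imply $z'\in Y$. To see this, split $z$ into blocks $\mathtt{abc}$ and $s$, and consider the occurrence of the right-hand side that the step produced. In all three systems, an occurrence of $\mathtt{abc}$ is a block, and undoing the step replaces it with $s$. The other possibilities are as follows.

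1. In System 1, the only other right-hand side that can occur in $z$ is $\mathtt{acac}$. It consists of two short blocks, and undoing the step leaves one.
2. In System 2, the only other possibility is $\mathtt{baba}$. It consists of the last letter of a short block, a second short block, and the first letter of the next block. Undoing the step removes the second short block and keeps the first.
3. In System 3, every $\mathtt a$ in $z$ is followed by $\mathtt{bc}$, and every $\mathtt c$ is preceded by $\mathtt{ab}$. So the only other possibility is $\mathtt{bb}$. It consists of two short blocks, and undoing the step leaves one.

This proves the claim. By induction, every word that derives $(\mathtt{abc})^n$ in at least one step belongs to $Y$. No word of $Y$ contains all three letters equally often, and so no power of $\mathtt{abc}$ belongs to $Y$. Consequently, the words $(\mathtt{abc})^n$ with $n\ge1$ form an infinite antichain. $\square$
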